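\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\gap}{\textsc{Gap}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}

\title{Learning in Games Attains the Price of Anarchy in Every Round}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No-regret learners in a smooth game attain the price of anarchy bound on average over time, but individual rounds may keep falling below it. We show that the bound can be attained round by round, in arbitrary multiplayer games, if after each round the players are told one number: its expected welfare. We give dynamics under which the welfare of round $t$ itself falls short of the bound by at most $\tilde O(1/t)$, while every player's regret is polylogarithmic in the horizon. A second, deterministic algorithm needs only a coarse signal and has $\tilde O(\sqrt T)$ regret against any opponent. In self-play with $d$ strategies per player, it misses the bound by more than $O(\eps)$ per player in only $\tilde O(\eps^{-2}\log d)$ rounds of the entire infinite play. Both results apply to every objective and to every guarantee that holds for coarse correlated equilibria. The signal is necessary: without it, the same goal is as hard as converging to a Nash equilibrium in general games.
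\end{abstract}

\section{Introduction}

Suppose that a market or a network is used every day by selfish agents who learn from experience. Will it work well today? The theory of the price of anarchy answers a slightly different question. If every agent has vanishing regret, then in a large class of games the welfare, averaged over all days, is a guaranteed fraction of the optimum~\cite{BHLR,Roughgarden}. This allows good days to pay for bad ones indefinitely.

The speed at which the average reaches the guarantee is by now well understood. Syrgkanis, Agarwal, Luo and Schapire~\cite{SALS} showed that optimistic learning reaches it at rate $O(1/T)$, with individual regret $O(T^{1/4})$. Foster et al.~\cite{FLLST} obtained fast rates under weaker feedback. Individual regret was later reduced to $\mathrm{polylog}\,T$~\cite{DFG}, then to a constant~\cite{LFO,ALM}, and most recently to $O(\sqrt n\log d)$ for $n$ players with $d$ strategies each~\cite{SP,HL}.

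Much less is known about the trajectory, whose behavior was raised as an open direction in~\cite{SALS}. Regularized learning can cycle~\cite{MPP}, and even optimal regret is compatible with chaotic play~\cite{PGLM}. The available guarantees for individual rounds rely on special structure. In smooth potential games, suitable best-response dynamics spend all but boundedly many rounds near the price of anarchy bound~\cite{AAEMS,Roughgarden}. Without a potential, they can be trapped among inefficient states~\cite{GMV}. The last iterate converges in monotone games~\cite{GPD}, and in games with linear utilities the time average can itself be played~\cite{CLWZ}. For general smooth games, the closest results~\cite{APFS,AS} show that certain dynamics either come near a Nash equilibrium or improve on the bound, but their guarantees concern averages or selected iterates.

The obvious repairs fail. Repeating the best profile found so far gives good welfare and, in general, linear regret. Deleting the bad rounds from a no-regret sequence can destroy the no-regret property. A Nash equilibrium would meet both demands, but it is intractable~\cite{CDT,BR}.

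In this paper we show that the players can have both no regret and efficiency in each round, in every finite game and after polynomially many rounds. What they need is a public report of the welfare of the round just played. To our knowledge, no such guarantee was known for general smooth games at any polynomial rate.

\paragraph{Contributions.}
Our first result gives dynamics under which, in every $(\lambda,\mu)$-smooth game and with high probability, \emph{every} round $t$ has expected welfare at least
\[
\frac{\lambda}{1+\mu}\,\opt-\tilde O\!\left(\frac{n^{5/2}\log d}{t}\right),
\]
and every player has regret $\tilde O(n^{3/2}\log d)$ (Theorem~\ref{thm:fast}). Up to logarithms, this is the dependence on time that~\cite{SALS} proved for the average. The players do not know $\lambda$, $\mu$ or $\opt$. The proof does not use smoothness, so any bound for coarse correlated equilibria, on welfare, revenue or another objective, becomes a bound for each round.

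These dynamics use shared coins and $O(n\log(nt))$ bits of precision, and their regret is not constant. Our second algorithm needs neither coins nor a precise signal, and it has $\tilde O(\sqrt T)$ regret whatever the opponents and the signal do. When all players use it, the total number of inefficient rounds is bounded independently of the horizon and of the number of players (Theorem~\ref{thm:robust}).

Finally, we show that the signal cannot be dropped. If players see only their own utilities, then round-by-round efficiency in smooth games implies convergence to Nash equilibrium in all games (Theorem~\ref{thm:lower}). One public number therefore separates polynomial from exponential convergence time.

Both algorithms rest on one idea. Each player keeps two sets of weights, one trained on rounds of high welfare and one on rounds of low welfare. The players mix the two in a common proportion, chosen so that each set is trained only on its own side of a welfare threshold. This is a fixed-point problem in a single real variable, so it is easy. The low set cannot be trained for long unless the game has an inefficient approximate equilibrium. Weights that learn on a subsequence are due to the literature on sleeping experts and time selection~\cite{BM,GSvE}, and making a public forecast consistent with the play it induces is an idea of Kakade and Foster~\cite{KF}. We also use the clairvoyant update of Piliouras, Sim and Skoulakis~\cite{PSS}.

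\section{Repeated Games with a Public Signal}

There are $n\ge2$ players. Player $i$ has a set $S_i$ of $d\ge2$ strategies and a utility $u_i:S\to[0,1]$, where $S=S_1\times\dots\times S_n$. We extend functions on $S$ to mixed profiles $\w=(\w_1,\dots,\w_n)$ by taking expectations under independent play. Let $\uu_i(\w)=(u_i(a,\w_{-i}))_{a\in S_i}$, and let
\[
g_{i,a}(\w)=u_i(a,\w_{-i})-u_i(\w)
\]
be the gain from deviating to $a$. The welfare is $W=\sum_iu_i$, and $\opt=\max_{\s\in S}W(\s)$. We also fix an \emph{objective} $F:S\to[0,1]$. The main example is $F=W/n$.

\paragraph{Learning dynamics.}
In round $t$ the players choose a mixed profile $\w^t$. As in~\cite{SALS}, player $i$ then observes $\uu_i(\w^t)$. In addition, all players observe the \emph{signal} $F(\w^t)$. They know $n$ and $d$, and they exchange no messages. The regret of player $i$ is $r_i(T)=\max_a\sum_{t\le T}g_{i,a}(\w^t)$. When we allow errors in the feedback, they may be adversarial, but all players receive the same signal and the errors do not depend on future coin tosses.

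\paragraph{Efficiency benchmark.}
A distribution $\sigma$ on $S$ is an $\eps$-coarse correlated equilibrium ($\eps$-CCE) if $\E_\sigma[g_{i,a}]\le\eps$ for all $i$ and $a$. We compare play with
\[
v(\eps)=\min\{\E_\sigma[F]:\sigma\text{ is an $\eps$-CCE}\}.
\]
This function is nonincreasing, and by compactness $v(\eps)\to v(0)$ as $\eps\to0$. A price of anarchy theorem for coarse correlated equilibria is a lower bound on $v$. The standard source of such bounds is smoothness.

\begin{defn}[Smooth game~\cite{Roughgarden}]
For $\lambda>0$ and $\mu\ge0$, a game is $(\lambda,\mu)$-smooth if some $\s^*\in S$ satisfies $\sum_iu_i(s_i^*,\s_{-i})\ge\lambda\opt-\mu W(\s)$ for all $\s\in S$.
\end{defn}

\begin{proposition}[\cite{Roughgarden}]\label{prop:smooth}
If the game is $(\lambda,\mu)$-smooth and $F=W/n$, then $n\,v(\eps)\ge\frac{\lambda}{1+\mu}\opt-n\eps$.
\end{proposition}
\begin{proof}
Smoothness says that $\sum_ig_{i,s_i^*}(\s)\ge\lambda\opt-(1+\mu)W(\s)$. Under an $\eps$-CCE, the left side has expectation at most $n\eps$.
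\end{proof}

We will need a continuity estimate. Call two profiles $\w,\w'$ \emph{$\Delta$-close} if, for each $i$, we have $w'_{i,a}\propto w_{i,a}e^{h_{i,a}}$ for numbers $(h_{i,a})_a$ that lie in an interval of length $\Delta$.

\begin{lemma}\label{lem:lip}
If $\w,\w'$ are $\Delta$-close, then $|H(\w)-H(\w')|\le\sqrt n\,\Delta/4$ for every $H:S\to[0,1]$.
\end{lemma}
\begin{proof}
By Hoeffding's lemma, $\mathrm{KL}(\w_i\|\w_i')=\ln\E_{a\sim\w_i}[e^{h_{i,a}}]-\E_{a\sim\w_i}[h_{i,a}]\le\Delta^2/8$. The divergence is additive over players. By Pinsker's inequality, the two product distributions are within $\sqrt{n\Delta^2/16}$ in total variation.
\end{proof}

\section{Fast Convergence of Day-to-Day Welfare}\label{sec:fast}

This section presents our main result.

\begin{theorem}\label{thm:fast}
For every $\delta\in(0,1/2]$ there are dynamics, using the signal and shared coins, with the following property. In every game and for every objective, with probability at least $1-\delta$, for all $t$, $T$ and $i$,
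\begin{align*}
F(\w^t)&\ge v(\eps_t)-\eps_t,\qquad\text{where }\ \eps_t=O\!\left(\frac{n^{3/2}\log(ndt/\delta)\log^3(nt)}{t}\right),\\
r_i(T)&=O\!\left(n^{3/2}\log(ndT/\delta)\log^4(nT)\right).
\end{align*}
This remains true if the feedback of round $t$ has errors of size at most $(nt)^{-Cn}$, for an absolute constant $C$.
\end{theorem}

Proposition~\ref{prop:smooth} turns this into a statement about the price of anarchy.

\begin{corollary}
In a $(\lambda,\mu)$-smooth game with signal $W/n$, with probability at least $1-\delta$, every round satisfies $W(\w^t)\ge\frac{\lambda}{1+\mu}\opt-2n\eps_t$, and every player has polylogarithmic regret.
\end{corollary}

We first solve a static problem in which the players may \emph{query} a profile without playing it. A query at $\w$ returns $\uu_i(\w)$ to each player $i$ and $F(\w)$ to everyone. Each returned number lies in $[0,1]$ and has error at most $\zeta$. Until Section~\ref{sec:play} we fix $N=2^k$ with $k\ge1$, and set $\zeta=1/(16N)$ and $\eta=1/\sqrt n$.

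\subsection{Splitting Play at a Threshold}

Each player holds two positive weight vectors $P_i,Q_i\in\mathbb R^d$. Given a threshold $\tau$, we look for a mixture of the two whose objective value is consistent with the mixing proportion.

\begin{lemma}\label{lem:step}
Suppose that all ratios $P_{i,a}/Q_{i,a}$ lie in $[e^{-2N},e^{2N}]$. With $O(\log^2(nN))$ queries, the players can find a common $\theta\in[0,1]$, and each player $i$ can find $\m_i\in[0,1]^d$ and $\w_i$, such that:
\begin{enumerate}
\item[(i)] $w_{i,a}\propto\big((1-\theta)P_{i,a}+\theta Q_{i,a}\big)e^{\eta m_{i,a}}$;
\item[(ii)] $\|\m_i-\uu_i(\w)\|_\infty\le5\zeta$;
\item[(iii)] $F(\w)\ge\tau-\zeta$ if $\theta<1$, and $F(\w)\le\tau+7\zeta$ if $\theta>0$.
\end{enumerate}
Moreover, $\theta=0$ if $\tau\le0$, and $\theta=1$ if $\tau>1$.
\end{lemma}

For a fixed $\theta$, conditions (i) and (ii) describe the clairvoyant update~\cite{PSS}, which is the fixed point of a contraction. Condition (iii) is then met by bisection on $\theta$. The details are in Appendix~\ref{app:step}.

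\paragraph{The procedure $\textsc{Split}(\tau)$.}
Start with all weights equal to $1$ and with two empty lists, \emph{high} and \emph{low}. Repeat the following until one list has $N$ entries, and return that list.
\begin{enumerate}
\item Obtain $\theta,\m,\w$ from Lemma~\ref{lem:step}, and let $\hat g_{i,a}=m_{i,a}-\langle\w_i,\m_i\rangle$.
\item Toss a shared coin. With probability $1-\theta$, append $\w$ to the high list and multiply every $P_{i,a}$ by $e^{\eta\hat g_{i,a}}$. Otherwise, append $\w$ to the low list and multiply every $Q_{i,a}$ by $e^{\eta\hat g_{i,a}}$.
\end{enumerate}
There are fewer than $2N$ steps and $|\eta\hat g_{i,a}|\le1$, so the hypothesis of Lemma~\ref{lem:step} always holds. By (iii), every high entry has $F\ge\tau-\zeta$, and every low entry has $F\le\tau+7\zeta$. The next lemma shows that the two lists have small regret \emph{separately}.

\begin{lemma}\label{lem:split}
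With probability at least $1-\delta'$, for all $i$ and $a$, the sum of $g_{i,a}$ over any prefix of either list is at most $\sqrt n\ln(2nd/\delta')+1$.
\end{lemma}
\begin{proof}
Fix $i$ and let $M_i=\sum_a(P_{i,a}+Q_{i,a})$. Condition on everything before a coin toss, and let $\y_i$ be the normalization of $(1-\theta)P_i+\theta Q_i$. The expected change in $M_i$ is
\[
\sum_a\big((1-\theta)P_{i,a}+\theta Q_{i,a}\big)\big(e^{\eta\hat g_{i,a}}-1\big).
\]
This is a positive multiple of $Z-1$, where $Z=\sum_ay_{i,a}e^{\eta\hat g_{i,a}}$. By (i), $w_{i,a}=y_{i,a}e^{\eta\hat g_{i,a}}/Z$. Since $\sum_aw_{i,a}\hat g_{i,a}=0$, Jensen's inequality gives
\[
1/Z=\sum_aw_{i,a}e^{-\eta\hat g_{i,a}}\ge1 .
\]
So $M_i$ is a nonnegative supermartingale that starts at $2d$. By Ville's maximal inequality and a union bound, with probability at least $1-\delta'$ no $M_i$ ever exceeds $2nd/\delta'$.

At any time, $\eta^{-1}\ln P_{i,a}$ is the sum of $\hat g_{i,a}$ over the current high list, and $\eta^{-1}\ln Q_{i,a}$ is the sum over the current low list. Both are therefore at most $\sqrt n\ln(2nd/\delta')$. By (ii), replacing $\hat g_{i,a}$ with $g_{i,a}(\w)$ changes either sum by at most $10\zeta N<1$.
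\end{proof}

Thus, for any $\tau$, we find an approximate CCE whose components are all above $\tau$ or all below $\tau$, up to $7\zeta$.

\subsection{Searching for the Threshold}

A low list certifies that the threshold is not much below the benchmark. This lets the players find a good threshold without knowing the benchmark.

\begin{proposition}\label{prop:list}
Let $B=\sqrt n\ln\big(2nd(k+3)/\delta'\big)+1$. With $O(N\log^3(nN))$ queries the players can compute a list of $N$ profiles such that, with probability at least $1-\delta'$:
\begin{enumerate}
\item[(a)] for all $i$ and $a$, the sum of $g_{i,a}$ over any prefix is at most $B$;
\item[(b)] every entry $\w$ satisfies $F(\w)\ge v(B/N)-2/N$.
\end{enumerate}
\end{proposition}
\begin{proof}
$\textsc{Split}(0)$ returns a high list, and $\textsc{Split}(1+1/N)$ returns a low list. By bisection over the multiples of $1/N$, at most $k+3$ runs produce a $\tau$ together with a high list for $\tau$ and a low list for $\tau+1/N$. Output the high list. Applying Lemma~\ref{lem:split} to each run with failure probability $\delta'/(k+3)$ gives (a) for both lists.

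In particular, the uniform mixture of the low list is a $(B/N)$-CCE. Hence $v(B/N)\le\tau+1/N+7\zeta$. Every entry of the high list has $F\ge\tau-\zeta\ge v(B/N)-1/N-8\zeta$, which gives (b).
\end{proof}

\subsection{From Queries to Play}\label{sec:play}

The queried profiles may be very inefficient, so the players must evaluate them without playing them. They do so by extrapolation. Cai et al.~\cite{CLWZ} recover the feedback of unplayed profiles in this way for linear utilities, and we use the analogue for degree $n$.

\begin{lemma}\label{lem:probe}
Let $\z,\w$ be profiles and let $0<\kappa\le1/n$. Suppose the players play $\z+j\kappa(\w-\z)$ for $j=0,\dots,n$, with feedback errors at most $\zeta\kappa^n/2$. Then they can answer a query at $\w$ with error at most $\zeta$. In each of these rounds, $F$ is within $n^2\kappa$ of $F(\z)$, and each $g_{i,a}$ is within $2n^2\kappa$ of $g_{i,a}(\z)$.
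\end{lemma}
\begin{proof}
For $H:S\to[0,1]$, the map $\xi\mapsto H(\z+\xi(\w-\z))$ is a polynomial of degree at most $n$. Interpolate it at the nodes $j\kappa$, evaluate at $\xi=1$, and clip to $[0,1]$. The $j$th Lagrange coefficient has absolute value at most $\kappa^{-n}/(j!\,(n-j)!)$. These bounds sum to $\kappa^{-n}2^n/n!\le2\kappa^{-n}$, which gives the first claim. Each played strategy is within $n\kappa$ of $\z_i$ in total variation, so each played profile is within $n^2\kappa$ of $\z$.
\end{proof}

The dynamics now run in epochs. In epoch $k$ the players cycle through a list of length $2^k$ from Proposition~\ref{prop:list}, holding each entry for $n+1$ rounds. While holding an entry, they use Lemma~\ref{lem:probe} to make one query for the list of the next epoch. Polylogarithmically many cycles suffice. Appendix~\ref{app:fast} sets the parameters and completes the proof of Theorem~\ref{thm:fast}.

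\section{Robustness to Coarse Signals and Adversarial Opponents}\label{sec:robust}

Extrapolation requires very accurate feedback. We now give an algorithm that performs the search for the mixture in the open. It always begins near the weights trained on low rounds, and it moves away from them in small steps while the signal stays above the threshold. An inefficient round can then occur only at the starting point of a search, and each such round makes progress.

\paragraph{The algorithm $\A_\eps$.}
Fix $\eps\in(0,1]$ and set
\[
h=\frac\eps8,\qquad\beta=\frac\eps2,\qquad\Delta=\frac{\eps}{2\sqrt n},\qquad M=\frac{11}{\eps},\qquad\Lambda=\frac{2\ln(dM)}{\eps}.
\]
Initially $P_{i,a}=0$, $Q_{i,a}=1/d$ and $\tau=1$. Play is divided into blocks, and epoch $k=1,2,\dots$ consists of $2^k$ blocks. In epoch $k$, let
\[
\eta=\Delta2^{-k},\qquad\phi=4^{-k}/d,\qquad J=\big\lceil\Delta^{-1}\ln\big(\beta M/(\Delta\eta\phi)\big)\big\rceil .
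\]
For $b\ge0$, let $\w_i(b)\propto\eta P_i+bQ_i$, always computed from the current weights. In each block, player $i$ does the following.
\begin{enumerate}
\item \emph{Refill.} Replace each $P_{i,a}$ by $\max\{P_{i,a},\phi\}$.
\item \emph{Scan.} Play $\w_i(b)$ for $b=\beta,\beta e^{-\Delta},\dots,\beta e^{-J\Delta},0$, one round each. Stop after the first round whose signal is below $\tau$, or after $b=0$. Keep the last value of $b$, and let $f$ be the last signal.
\item \emph{Learn.} For $\ell=\lceil\Delta/(3(\eta+b))\rceil$ rounds, play $\w_i(b)$. After each such round $t$, multiply $P_{i,a}$ by $1+\eta g_{i,a}(\w^t)$ and $Q_{i,a}$ by $1+b\,g_{i,a}(\w^t)$. The \emph{weight} of the block is $\ell b$.
\item \emph{Lower the threshold.} The blocks since the last reset form a \emph{window}. If their total weight is at least $\Lambda$, close the window: set $\tau$ to the weighted average of their values $f$ minus $h$, and reset every $Q_{i,a}$ to $1/d$.
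\end{enumerate}
The update in step 3 is Prod~\cite{CMS} with two learning rates, as in~\cite{GSvE}. The quantities $b$, $f$, $\ell$ and $\tau$ depend only on the signals, so all players agree on them.

\begin{theorem}\label{thm:robust}
Let $L=\log(ndT/\eps)$.
\begin{enumerate}
\item[(a)] Against arbitrary utility vectors in $[0,1]^d$ and arbitrary signals in $[0,1]$, algorithm $\A_\eps$ has regret $O\big(\eps^{-1}\sqrt{nT}\,L+n\eps^{-4}L^2\big)$ for all $T$.
\item[(b)] Suppose all players use $\A_\eps$, and each signal lies in $[0,1]$ and within $\eps/8$ of $F(\w^t)$. Then the number of rounds $t\ge1$ with $F(\w^t)<v(\eps)-\eps$ is at most
\[
24\,\eps^{-2}\ln(11d/\eps)\ln(4/\eps).
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:robust}. In a $(\lambda,\mu)$-smooth game, it follows that all but $\tilde O(\eps^{-2}\log d)$ rounds have welfare at least $\frac{\lambda}{1+\mu}\opt-2\eps n$. This is the type of guarantee known for best responses in potential games~\cite{AAEMS,Roughgarden}. Here it holds without a potential, for players who have no regret.

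\section{Necessity of the Public Signal}

Call dynamics \emph{signal-free} if each player's choices depend only on her index, on $n$ and $d$, on her own past utility vectors, and on a random seed that may be shared. This includes the dynamics of~\cite{SALS,DFG,LFO,ALM,SP,HL}. For a game $G$, let $\gap_G(\w)=\sum_i\max_ag_{i,a}(\w)$, which vanishes exactly at the Nash equilibria.

\begin{theorem}\label{thm:lower}
For every $n$-player game $G$ there are $2n$-player games $G^{\s^*}$, one for each $\s^*\in S$, with the following properties. Each $G^{\s^*}$ is $(\lambda_{\s^*},0)$-smooth with $\lambda_{\s^*}\ge1/2$. Under any signal-free dynamics with a fixed seed, the first $n$ players play the same sequence $\w^1,\w^2,\dots$ in all of these games, and for every $t$,
\[
\max_{\s^*\in S}\big(\lambda_{\s^*}\opt_{\s^*}-W_{\s^*}(\w^t)\big)=\gap_G(\w^t).
\]
\end{theorem}
\begin{proof}
Keep the players of $G$ and their utilities. For each $i$, add a bystander whose utility is $1-u_i(s_i^*,\s_{-i})$ and whose own strategy affects nobody. The feedback of the original players does not depend on $\s^*$, so neither does their play.

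Let each original player deviate to $s_i^*$ and each bystander to any fixed strategy. At every profile, the $2n$ deviation utilities sum to exactly $n$. So the game is $(\lambda_{\s^*},0)$-smooth with $\lambda_{\s^*}\opt_{\s^*}=n$, and $\opt_{\s^*}\le2n$ gives $\lambda_{\s^*}\ge1/2$. Its welfare is $W_{\s^*}(\w)=n-\sum_ig_{i,s_i^*}(\w)$. Maximizing over $\s^*$ proves the identity.
\end{proof}

So signal-free dynamics that fail to approach the Nash equilibria of some game also fall short of the price of anarchy bound, by a fixed amount and infinitely often, in some smooth game. Known lower bounds for Nash equilibria now rule out signal-free versions of both of our theorems.

\begin{corollary}\label{cor:lower}
Consider signal-free dynamics in $(\lambda,0)$-smooth games with $\lambda\ge1/2$.
\begin{enumerate}
\item[(a)] Unless $\mathrm{PPAD}\subseteq\mathrm{FP}$, no deterministic polynomial-time dynamics guarantee, in all four-player games and for a given $\eps$, that at most $\mathrm{poly}(d,1/\eps)$ rounds have welfare below $\lambda\opt-\eps$.
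\item[(b)] There is a constant $c>0$ with the following property. Suppose that in all games with $2n$ players and two strategies each, and under all feedback errors of size at most $2^{-p}$ with $p\ge1$, the dynamics guarantee $W(\w^T)\ge(\lambda-c)\opt$ with probability at least $1-2^{-n}/4$. Then $Tp\ge2^{\Omega(n)}$.
\end{enumerate}
\end{corollary}

The proof is in Appendix~\ref{app:lower}. With the signal, Theorem~\ref{thm:fast} meets the requirement in (b) with $T$ and $p$ polynomial in $n$.

\section{Discussion}

The time average in price of anarchy theorems for learning can be removed, at the price of one public number per round. The strategies need not converge for this to happen. The benchmark is the worst coarse correlated equilibrium, and improving on that is NP-hard in succinct games~\cite{BL}. Several questions remain.

\textbf{Fast rates with coarse feedback:} Theorem~\ref{thm:fast} has polylogarithmic regret but needs high precision, while Theorem~\ref{thm:robust} accepts a coarse signal but has regret $\tilde O(\sqrt T)$. Can a coarse signal give boundedly many inefficient rounds together with constant regret?

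\textbf{Several objectives:} Meeting the benchmarks of the $nd$ objectives $(1-g_{i,a})/2$ in a single round means playing an approximate Nash equilibrium. How does the cost grow with the number of objectives, and what happens for two?

\textbf{Realized feedback:} Our guarantees concern the expected welfare of each round's mixed profile, and the signal estimates that quantity. What can be achieved when only realized utilities and realized welfare are observed?

\newpage
\appendix
\begin{center}
\bf\Large Supplementary material for\\ ``Learning in Games Attains the Price of Anarchy in Every Round''
\end{center}

\section{Proof of Lemma~\ref{lem:step}}\label{app:step}

\paragraph{The clairvoyant profile.}
For a full-support profile $\y$ and $\m\in[0,1]^{n\times d}$, let $\y[\m]$ be the profile with entries proportional to $y_{i,a}e^{\eta m_{i,a}}$. If $\y,\y'$ are $\Delta$-close, then $\y[\m]$ and $\y'[\m']$ are $(\Delta+2\eta\|\m-\m'\|_\infty)$-close. Since $\eta=1/\sqrt n$, Lemma~\ref{lem:lip} gives, for every $H:S\to[0,1]$,
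\begin{equation}\label{eq:contract}
\big|H(\y[\m])-H(\y'[\m'])\big|\le\tfrac14\sqrt n\,\Delta+\tfrac12\|\m-\m'\|_\infty .
\end{equation}
Write $\uu=(\uu_1,\dots,\uu_n)$. Taking $\y'=\y$ and $H=u_i(a,\cdot)$ shows that $\m\mapsto\uu(\y[\m])$ is a $\frac12$-contraction in $\|\cdot\|_\infty$. Let $\m^*(\y)$ be its fixed point, and let $F^*(\y)=F(\y[\m^*(\y)])$.

For $\Delta$-close $\y,\y'$, inequality~\eqref{eq:contract} gives $\|\m^*(\y)-\m^*(\y')\|_\infty\le\sqrt n\Delta/2$. Applying it again with $H=F$ gives
\begin{equation}\label{eq:Fstar}
|F^*(\y)-F^*(\y')|\le\sqrt n\,\Delta/2 .
\end{equation}

\paragraph{Evaluating one mixture.}
Given $\y$, start from $\m^0=0$ and let $\m^{j+1}$ be the utility vectors returned by a query at $\y[\m^j]$. Each player needs only her own components to do this. We have $\|\m^{j+1}-\m^*(\y)\|_\infty\le\zeta+\frac12\|\m^j-\m^*(\y)\|_\infty$. So after $\log_2(1/\zeta)$ queries, the iterate $\m$ is within $3\zeta$ of $\m^*(\y)$.

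Put $\w=\y[\m]$. By~\eqref{eq:contract}, $\uu(\w)$ is within $1.5\zeta$ of $\m^*(\y)$, so (ii) holds. One more query at $\w$ gives a public \emph{reading} $\hat F$ with
\begin{equation}\label{eq:reading}
|\hat F-F(\w)|\le\zeta\qquad\text{and}\qquad|\hat F-F^*(\y)|\le2.5\zeta .
\end{equation}
We apply this evaluation to the profiles $\y_i(\theta)\propto(1-\theta)P_i+\theta Q_i$, so that (i) holds as well.

\paragraph{Bisection.}
Let $\Delta=\zeta/\sqrt n$ and $J=\lceil(2N+\ln(1/\Delta))/\Delta\rceil$. Consider the grid consisting of $0$, $1$, and the values $\theta$ with $\theta/(1-\theta)=e^{j\Delta}$ for an integer $|j|\le J$.

Consecutive grid points give $\Delta$-close profiles. For two interior points this holds because
\[
1\le\frac{P_{i,a}+e^{(j+1)\Delta}Q_{i,a}}{P_{i,a}+e^{j\Delta}Q_{i,a}}\le e^\Delta .
\]
At the two ends it holds because $e^{-J\Delta}Q_{i,a}\le\Delta P_{i,a}$ and $e^{-J\Delta}P_{i,a}\le\Delta Q_{i,a}$. By~\eqref{eq:Fstar} and~\eqref{eq:reading}, the readings at consecutive points differ by at most $6\zeta$.

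If the reading at $0$ is at least $\tau$, choose $\theta=0$. Otherwise, if the reading at $1$ is below $\tau$, choose $\theta=1$. In the remaining case, bisection finds consecutive points $\theta_-<\theta_+$ such that the reading at $\theta_-$ is below $\tau$ and the reading at $\theta_+$ is at least $\tau$. Choose $\theta=\theta_+$.

In every case, the chosen reading is at least $\tau$ if $\theta<1$, and below $\tau+6\zeta$ if $\theta>0$. With~\eqref{eq:reading} this gives (iii). The claims for $\tau\le0$ and $\tau>1$ hold because readings lie in $[0,1]$. We used $O(\log J)=O(\log(nN))$ evaluations, each of $O(\log N)$ queries. \qed

\section{Proof of Theorem~\ref{thm:fast}}\label{app:fast}

\paragraph{The schedule.}
Let $q(N)=C_0N\log^3(nN)$ bound the number of queries in Proposition~\ref{prop:list}, with $C_0$ an absolute constant. For $k\ge0$ define
\[
R_k=\big\lceil q(2^{k+1})/2^k\big\rceil,\qquad T_k=(n+1)2^kR_k,\qquad\kappa_k=\frac1{n^2T_k},
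\]
\[
B_k=\sqrt n\ln\big(2nd(k+3)2^k/\delta\big)+1 .
\]
Let the list $\mathcal L_0$ consist of the uniform profile. For $k\ge1$, let $\mathcal L_k$ be the output of Proposition~\ref{prop:list} with $N=2^k$ and $\delta'=\delta2^{-k}$.

Epoch $k$ has $T_k$ rounds. In it, the players go through $\mathcal L_k$ in order $R_k$ times, holding each entry for $n+1$ rounds. During each hold they make one query by Lemma~\ref{lem:probe}, with $\z$ the held entry and $\kappa=\kappa_k$. There are $2^kR_k\ge q(2^{k+1})$ holds, which is enough to compute $\mathcal L_{k+1}$. Once that list is complete, they play the held entries unperturbed.

With probability at least $1-\delta$, every $\mathcal L_k$ satisfies (a) and (b) of Proposition~\ref{prop:list} with $N=2^k$ and $B=B_k$. For $k=0$ both properties are trivial. We assume this event from now on.

If round $t$ lies in epoch $k$, then $2^k\le t$. Also $t\le\sum_{j\le k}T_j\le2T_k$, because $R_j$ is nondecreasing. Hence
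\begin{equation}\label{eq:sizes}
R_k=O(\log^3(nt))\qquad\text{and}\qquad B_k=O\big(\sqrt n\log(ndt/\delta)\big).
\end{equation}
The accuracy that Lemma~\ref{lem:probe} requires in this round is $2^{-k-6}\kappa_k^n$. This is at least $(nt)^{-Cn}$ for a suitable absolute constant $C$.

\paragraph{Welfare.}
The perturbation changes $F$ by at most $n^2\kappa_k\le2^{-k}$. By property (b),
\[
F(\w^t)\ge v(B_k/2^k)-3/2^k\ge v(\eps_t)-\eps_t,\qquad\text{where }\ \eps_t=\frac{3B_k}{2^k}\le\frac{6(n+1)R_kB_k}{t}.
\]
Substituting~\eqref{eq:sizes} gives the stated rate.

\paragraph{Regret.}
Fix $i$ and $a$, and first ignore the perturbations. The sum of $g_{i,a}$ over a complete or partial pass through $\mathcal L_k$ is $n+1$ times a convex combination of two consecutive prefix sums of the list. By property (a) it is at most $(n+1)B_k$. The perturbations add at most $2n^2\kappa_kT_k=2$ over the epoch.

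Thus any initial segment of epoch $k$ contributes at most $(n+1)R_kB_k+2$. At most $1+\log_2T$ epochs have begun by round $T$, and~\eqref{eq:sizes} gives the regret bound. \qed

\section{Proof of Theorem~\ref{thm:robust}}\label{app:robust}

We write $g^t_{i,a}$ for the gain in round $t$. We use $\eta\le1/2$, $\Delta\le\beta\le1/2$, and the inequality $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$. We begin with two facts that hold for arbitrary utilities and signals.

\paragraph{There are few windows.}
A block of positive weight has $b>0$, and hence $f<\tau$. So closing a window lowers $\tau$ by at least $h$, and no window can close once $\tau\le0$. There are therefore at most $\lceil1/h\rceil+1\le10/\eps$ windows, counting the last one, which never closes.

A block has weight at most $\Delta/3+\beta\le\Lambda$, so every window has weight at most $2\Lambda$. The total weight of all blocks is thus at most $\Gamma=20\Lambda/\eps$.

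\paragraph{The weights are bounded.}
A learning round changes $\sum_a(P_{i,a}+Q_{i,a})$ by $\sum_a(\eta P_{i,a}+bQ_{i,a})g^t_{i,a}$. This is zero, because $\w^t_i\propto\eta P_i+bQ_i$. The refills add at most $\sum_{k\ge1}2^k4^{-k}=1$ to the sum, and the start of each window adds at most $1$. The weights are nonnegative, so
\begin{equation}\label{eq:mass}
P_{i,a},\,Q_{i,a}\le1+10/\eps\le M\qquad\text{at all times.}
\end{equation}

\paragraph{Part (a).}
Consider an initial segment of epoch $k$. After the first refill we have $P_{i,a}\ge\phi$, and later refills only increase $P_{i,a}$. By~\eqref{eq:mass}, the learning rounds of the segment satisfy $\sum_t(\eta g^t_{i,a}-\eta^2)\le\ln(M/\phi)$. Each block has $\ell\le2^k$, so there are at most $4^k$ such rounds, and
\[
\sum_tg^t_{i,a}\le\frac{\ln(M/\phi)}{\eta}+4^k\eta=2^k\Big(\frac{\ln(M/\phi)}{\Delta}+\Delta\Big).
\]
There are at most $2^k(J+2)$ scan rounds, each contributing at most $1$. So epoch $k$ contributes $O\big(2^k(k+\log(nd/\eps))/\Delta\big)$. If round $T$ lies in epoch $K$, then $K\le1+\log_2T$, and summing over epochs gives $r_i(T)=O(2^KL/\Delta)$.

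It remains to bound $2^K$. If $K\ge2$, then epoch $k=K-1$ is complete by time $T$. Each of its $2^k$ blocks satisfies $\ell\eta+\ell b\ge\Delta/3$. Summing over them gives
\[
\Delta2^{-k}T+\Gamma\ge2^k\Delta/3,
\]
so $2^k\le\max\{\sqrt{6T},\,6\Gamma/\Delta\}$. Hence $r_i(T)=O\big((\sqrt T+\Gamma/\Delta)L/\Delta\big)$, which is the claimed bound.

\paragraph{Part (b).}
Write $v=v(\eps)$, and call a round \emph{bad} if $F(\w^t)<v-\eps=v-8h$. By Lemma~\ref{lem:lip}, $F$ differs by at most $\sqrt n\Delta/4=h$ between $\Delta$-close profiles. We proceed in four steps.

\emph{Step 1: play moves slowly within a block.}
Consecutive profiles of a scan are $\Delta$-close. This is immediate when $b$ is multiplied by $e^{-\Delta}$. For the final step to $b=0$, it follows from $\beta e^{-J\Delta}Q_{i,a}\le\Delta\eta\phi\le\Delta\eta P_{i,a}$, which uses~\eqref{eq:mass}.

A learning round multiplies $\eta P_{i,a}+bQ_{i,a}$ by a factor in $[1-x,1+x]$, where $x=\max\{\eta,b\}\le1/2$. We have $\ln\frac{1+x}{1-x}\le3x\le3(\eta+b)$ and $3(\eta+b)(\ell-1)\le\Delta$. So every profile played in the learning phase is $\Delta$-close to the last profile of the scan. In particular, its objective value is within $2h$ of $f$.

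\emph{Step 2: the threshold always satisfies $\tau\ge v-3h$.}
This holds initially. Consider a window that closes, with total weight $\Lambda'\ge\Lambda$, and let $b_t$ be the value of $b$ in its learning round $t$, so that $\sum_tb_t=\Lambda'$. Each $Q_{i,a}$ starts the window at $1/d$ and ends it at most $M$. Therefore
\[
\sum_tb_t\,g^t_{i,a}\le\ln(dM)+\sum_tb_t^2\le\frac{\eps\Lambda}{2}+\beta\Lambda'\le\eps\Lambda' .
\]
The mixture of the profiles $\w^t$ with weights $b_t/\Lambda'$ is thus an $\eps$-CCE, and its objective value is at least $v$. By Step 1, the weighted average of $f$ is at least $v-2h$. The new threshold is at least $v-3h$.

\emph{Step 3: bad rounds occur only when a scan stops at once.}
Suppose a scan lasts at least two rounds. Every scan round except the last has signal at least $\tau$, and so has $F\ge\tau-h$. By Step 1, the last scan round has $F\ge\tau-2h$, and the learning rounds have $F\ge\tau-3h\ge v-6h$. None of these rounds is bad.

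If instead the scan stops after one round, then $b=\beta\ge\Delta$ and $\ell=1$. The block consists of two rounds with the same profile, and it has weight $\beta$. Call the block bad if these rounds are bad. A bad block has $f<v-7h$.

\emph{Step 4: there are few bad blocks.}
Let $D=\tau-(v-7h)$. Initially $D\le2$, and $D\ge4h=\eps/2$ at all times by Step 2. Suppose a window closes with $m$ bad blocks. All of its blocks of positive weight have $f<\tau$, and the bad ones have $f<\tau-D$. Its weight is at most $2\Lambda$, so the new value of $D$ is at most
\[
D\Big(1-\frac{m\beta}{2\Lambda}\Big)\le De^{-m\beta/(2\Lambda)} .
\]
The closed windows therefore contain at most $(2\Lambda/\beta)\ln(4/\eps)$ bad blocks in total. The last window contains at most $\Lambda/\beta$. Each bad block has two rounds, and $\Lambda/\beta=4\eps^{-2}\ln(11d/\eps)$. So the number of bad rounds is at most
\[
8\eps^{-2}\ln(11d/\eps)\big(1+2\ln(4/\eps)\big)\le24\,\eps^{-2}\ln(11d/\eps)\ln(4/\eps).
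\]
This completes the proof. \qed

\section{Proof of Corollary~\ref{cor:lower}}\label{app:lower}

We use two published results.
\begin{itemize}
\item Chen, Deng and Teng~\cite{CDT}: for some constant $c_1>0$, it is PPAD-hard to find a profile of a $d\times d$ game with utilities in $[0,1]$ at which neither player can gain more than $d^{-c_1}$.
\item Babichenko and Rubinstein~\cite[Theorem~2.2]{BR}: there is a constant $\eps_0>0$ for which the following task has randomized communication complexity $2^{\Omega(n)}$. The utilities of an $n$-player game with two strategies per player are divided between two parties, each holding those of a subset of the players. They must find a profile at which at least $(1-\eps_0)n$ players can gain at most $\eps_0$.
\end{itemize}

\paragraph{Part (a).}
Here polynomial time means that $t$ rounds can be simulated in time polynomial in $t$, $1/\eps$ and the size of the game. Given a $d\times d$ game $G$, let $\eps=d^{-c_1}$, and let $K=\mathrm{poly}(d)$ be the promised bound on the number of inefficient rounds. Simulate the two original players of Theorem~\ref{thm:lower} for $Kd^2+1$ rounds.

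Each of the $d^2$ games $G^{\s^*}$ has at most $K$ inefficient rounds, so some round is inefficient in none of them. By Theorem~\ref{thm:lower}, that round has $\gap_G\le\eps$. We can find it by computing the gap of every simulated round. This solves a PPAD-hard problem in polynomial time.

\paragraph{Part (b).}
Let $c=\eps_0^2/4$ and $p'=p+\lceil\log_2(4n/\eps_0^2)\rceil$. Given $G$, the two parties simulate the original players of Theorem~\ref{thm:lower} for $T$ rounds with a shared seed. In each round they announce their players' mixed strategies, rounded to within $2^{-p'}$, and they compute the feedback from the rounded profile. The feedback error is at most $n2^{-p'}\le2^{-p}$, and the feedback does not depend on $\s^*$. So this is a legal run of the dynamics in all $2^n$ games $G^{\s^*}$ at once.

By a union bound, with probability at least $3/4$ the welfare guarantee holds at round $T$ in all of these games. Since $\opt_{\s^*}\le2n$, Theorem~\ref{thm:lower} then gives $\gap_G(\w^T)\le2cn=\eps_0^2n/2$. Rounding changes each gain by at most $2n2^{-p'}\le\eps_0^2/2$, so the announced profile has gap at most $\eps_0^2n$. At that profile, at most $\eps_0n$ players can gain more than $\eps_0$.

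The protocol uses $O(Tnp')$ bits. By Newman's theorem~\cite{Newman}, the shared seed can be replaced by private coins at a cost of $\mathrm{poly}(n)$ further bits, with success probability at least $2/3$. Hence $Tp\ge2^{\Omega(n)}$. \qed

\end{document}
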